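# A Law for the Strength of Chaos in a Magnetized Modified Gravity Schwarzschild Spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

A charged particle near the nonrotating black hole of scalar-tensor-vector gravity can move chaotically in an asymptotically uniform magnetic field. Numerical work suggests that the chaos grows with the modified gravity parameter $\alpha$, the magnetic parameter $\beta$ and the energy $E$, and declines with the angular momentum $L$. We derive a law for these four trends in weak fields. When the potential well is open toward the horizon, we prove that its separatrix splits transversally and obtain an explicit formula for the flux of orbits through it. The formula is asymptotically exact as $\beta\to0$, uniformly down to binding energies of order $|\beta|^{4/7}$, where Melnikov's method no longer applies. We prove that it is strictly monotone in all four parameters, for every $\alpha\ge0$. When the well is closed, we prove a transition from confinement by invariant tori to a large-scale homoclinic tangle, for all but a discrete set of $L$. The transition is controlled by $(1+\alpha)^2\beta^2(1-E^2)^{-7/2}$.

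## 1. Introduction

Gravitational-wave detections and horizon-scale images have made black holes a testing ground for theories of gravity. One alternative to general relativity is the scalar-tensor-vector theory [1]. Its nonrotating black hole [2] depends on a parameter $\alpha$, which strengthens the attraction and adds a repulsive term of Reissner–Nordström type. Geodesic motion in this metric is integrable. An external magnetic field [3] removes the spherical symmetry, and chaos near magnetized black holes has long been seen numerically [4].

Yang et al. [5] studied the magnetized modified gravity black hole with Poincaré sections and fast Lyapunov indicators. They reported more chaos for larger $\alpha$, $\beta$ or $E$, and less for larger $L$. Numerical surveys have since been made for the rotating black hole [6] and for other backgrounds [7,8]. Such conclusions rest on finitely many orbits followed for a finite time.

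Analytical results are fewer. The authors of [9] applied Melnikov's method at $\alpha=0$. They showed that the splitting is of second order in the field, and assumed on numerical and general grounds that the relevant integral is nonzero. The author of [10] computed a Melnikov integral for neutral particles in the Schwarzschild–Melvin metric. Both use the method to establish the existence of chaos near an unperturbed separatrix, which a closed well does not contain. To our knowledge, the four trends have not been proved, even for $\alpha=0$.

Here we measure the strength of chaos by the turnstile flux of MacKay, Meiss and Percival [11]. We compute this flux beyond the range of Melnikov's method (Theorem 1), prove the four trends for it (Theorem 2), and locate the onset of large-scale chaos in closed wells (Theorem 3). We borrow the idea of a kick map for nearly parabolic orbits [12] and the averaged theory of hydrogen in a magnetic field [13]. Relativistic precession plays a role similar to core scattering in Rydberg atoms [14].

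Section 2 introduces the model and the flux. Section 3 contains the results and their proofs. Section 4 summarizes them and states their limits.

## 2. Charged Particles near the Magnetized Modified Gravity Black Hole

We use the model and units of [5], in which the particle feels the metric and the Lorentz force. The metric function is $1-2(1+\alpha)/r+\alpha(1+\alpha)/r^2$, and $qA_\varphi=\frac\beta2[r^2-\alpha(1+\alpha)]\sin^2\theta$. We assume $L\neq0$. By the symmetry $(L,\beta)\to(-L,-\beta)$, we may take $L>0$.

Measure lengths and angular momenta in units of $m=1+\alpha$, and put
$$a=\frac\alpha m,\quad \ell=\frac Lm,\quad b=\frac{m\beta}2,\quad \varepsilon=b^2,\quad \mu=1-2\ell b,\quad \delta=1-E^2 .$$
Let $u=1/r$, $f=1-2u+au^2$, $p=p_\theta$ and $J^2=p^2+\ell^2/\sin^2\theta$. The Hamiltonian $H$ and the mass shell are given by
$$2H+1=fp_r^2-\frac{E^2}f+\mu+(J^2+2a\ell b)u^2+\varepsilon(1-au^2)^2r^2\sin^2\theta=0. \tag{1}$$

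It is useful to regard $\varepsilon$ as independent of $b$. For $\varepsilon=0$, $J$ is conserved. Its conjugate angle $\psi$ satisfies $\cos\theta=\sqrt{1-\ell^2/J^2}\,\sin\psi$ and $\dot\psi=J/r^2$, where the dot denotes the derivative in proper time $\tau$. If also $b=0$, then
$$J^2(dr/d\psi)^2=P(r):=E^2r^4-(r^2-2r+a)(r^2+J^2). \tag{2}$$

A spherical orbit $r=r_0=1/u_0$, $J=K$ corresponds to a double root of $P$. Put $N=1-3u+2au^2$. At $u=u_0$ we have
$$E^2=\frac{f^2}N,\qquad K^2=\frac{1-au}{uN},\qquad k^2:=\frac{P''(r_0)}{2K^2}=6u-6au^2-1-\frac a{K^2}. \tag{3}$$
Differentiating the double-root conditions gives
$$k^2\,du_0=\frac{fN}{1-au_0}\frac{dE^2}{E^2}+2u_0^3\,da,\qquad dK^2=\frac{r_0^2}{f}\,dE^2-\frac{u_0K^2}{1-au_0}\,da. \tag{4}$$

Let $E_I(\alpha)$ be the energy of the innermost stable circular geodesic. For each $E\in(E_I,1]$ there is exactly one unstable radius, characterized by $k^2>0$. From now on $r_0,K,k$ refer to it. They satisfy
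$$\tfrac16<u_0<\tfrac25,\qquad K^{-2}\le u_0(1-2u_0)\le\tfrac18 . \tag{5}$$
The lower bound on $u_0$ follows from $k^2>0$. For the upper bound, $E\le1$ means $1-4u+4au^2-a^2u^3\ge0$. This fails on $[2/5,1/2]$, and the photon sphere has $u\le1/2$. The bound on $K$ follows from $N\le(1-2u)(1-au)$.

For $E<1$ and $J=K$,
$$P=\delta(r-r_0)^2(r_1-r)(r-r_2),\qquad 0\le r_2<r_0<r_1,\qquad 2r_0+r_1+r_2=2/\delta. \tag{6}$$
In particular, $\delta<4/15$.

The well is *open* if $\ell<K$ and *closed* if $\ell>K$. In an open well, the spherical orbit is a hyperbolic periodic orbit of (1). It therefore persists for small $\beta$ as an orbit $\gamma$.

The outer branches of the unstable and stable manifolds of $\gamma$ first meet the apoapsis section $p_r=0$ in closed curves $\Gamma^u$ and $\Gamma^s$ of the $(\theta,p)$ plane. Time reversal $p\to-p$ exchanges the two curves. If they bound the discs $D^u$ and $D^s$, the **turnstile flux** in the units of [5] is
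$$F=m\,\operatorname{area}(D^u\setminus D^s).$$
This is the phase volume per unit proper time that crosses the broken separatrix in each direction [11]. It vanishes for $\beta=0$.

## 3. Analytical Investigations

We first compute the effect of the field during one radial excursion. We then apply the result to open and closed wells.

### 3.1. Construction of the Kick Amplitude and the Kick Map

Put $x_1=r_1-r_0$, $x_2=r_0-r_2$, $\nu=\sqrt\delta/K$ and $\chi=2\arctan\sqrt{x_1/x_2}$. Then $k=\nu\sqrt{x_1x_2}$, and the homoclinic solution of (2) is
$$r(\psi)=r_0+\frac k\nu\,\frac{\sin\chi}{\cosh k\psi+\cos\chi}.$$
Define the kick amplitude
$$\kappa=\frac{b^2}{2K}\int_{-\infty}^\infty\big[(r^2-a)^2-(r_0^2-a)^2\big]\cos2\psi\,d\psi. \tag{7}$$

To evaluate it, let $I_n=\int(r^n-r_0^n)\cos2\psi\,d\psi$ and
$$s=\frac{2\chi}k,\qquad t=\frac{2\pi}k,\qquad C=\frac{\cosh s}{\sinh t},\qquad S=\frac{\sinh s}{\sinh t}.$$
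We use the classical integral
$$\int_{-\infty}^\infty\frac{\cos\omega x\,dx}{\cosh x+\cos\chi}=\frac{2\pi\sinh\omega\chi}{\sin\chi\,\sinh\pi\omega}$$
and its derivative in $\chi$. Since $2r_0-(k/\nu)\cot\chi=1/\delta$ by (6), they give
$$I_1=2\pi S/\nu,\qquad I_2=4\pi C/\nu^2+I_1/\delta .$$

Equation (2) implies $K^2r_{\psi\psi}=P'/2$ and $K^2(r^2)_{\psi\psi}=rP'+2P$. Integrating these identities against $\cos2\psi$ yields
$$2\delta I_3=3I_2+(3K^2-a)I_1,\qquad 3\delta I_4=5I_3-2aI_2+3K^2I_1 .$$
The integral in (7) is $I_4-2aI_2$. Hence
$$\boxed{\ \kappa=\pi b^2\left[\frac{2KA_1}{\delta}\,C+\Big(\frac{A_1}\delta+A_2\Big)\frac S{\sqrt\delta}\right]\ } \tag{8}$$
with
$$A_1=\frac5{2\delta^2}-\frac{2a}{3\delta}-2a,\qquad A_2=\frac{5(3K^2-a)}{6\delta^2}+\frac{K^2}\delta .$$

Both coefficients are positive, so $\kappa>0$ whenever $\beta\ne0$. As $\delta\to0$, we have $\chi\to\pi$ and $S\to1$, while $C$ stays bounded. Thus $\kappa/\lambda\to1$, where
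$$\lambda=\frac{5\pi}2\,\frac{b^2}{\delta^{7/2}}=\frac{5\pi}8\,\frac{(1+\alpha)^2\beta^2}{(1-E^2)^{7/2}}. \tag{9}$$

When $\lambda$ is of order one, the effect of the field is no longer small. It is then described by the kick map
$$Z_\lambda(\theta,p)=(\theta,\ p-\lambda\sin2\theta).$$

**Lemma.** *Let $\lambda$ be bounded, and let $a$, $\ell$ and the initial values of $(\theta,p)$ range over compact sets. Fix a sufficiently small $v_*>0$. As $\delta\to0$, the flow map from the section $p_r=v_*$ at large $r$ to the apoapsis section is*
$$Z_{\lambda/2}\circ\Omega_0+O(\lambda\sqrt\delta),$$
*with any fixed number of derivatives in $(\theta,p)$. Here $\Omega_0$ is the same flow map for $\varepsilon=0$. It preserves $J$ and has a smooth limit as $\delta\to0$.*

*Proof.* Put $v=p_r$, $w=v^2+\mu-E^2$, $\zeta=\varepsilon/w^3$ and $u=wU$. Since $b=O(\delta^{7/4})$, we have $\mu-E^2=\delta(1+O(\delta^{3/4}))$ and $\zeta=O(\sqrt\delta)$. After division by $w$, Equation (1) reads
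$$1-2U(E^2+v^2)+wU^2(J^2+g)+\zeta(1-aw^2U^2)^2U^{-2}\sin^2\theta=0,$$
where $g$ is analytic and independent of $(\theta,p)$.

The implicit function theorem gives a solution $U$ near $1/2$. It depends on $(\theta,p)$ analytically, through $wJ^2$ and $\zeta\sin^2\theta$. Therefore, up to a function of $v$ alone,
$$-r=R(v,J^2)+8\varepsilon w^{-4}\big[\sin^2\theta+O(w+\zeta)\big], \tag{10}$$
where $R$ is independent of $\varepsilon$ and smooth up to $w=0$.

By isoenergetic reduction, (10) is the Hamiltonian for $(\theta,p)$ with time $-v$. The term $R$ generates $\Omega_0$, and its flow between $v$ and $0$ is $O(v)$-close to the identity. After this flow is factored out, the Hamiltonian becomes $8\varepsilon w^{-4}[\sin^2\theta+O(v+w+\zeta)]$. Now
$$\int_0^{v_*}\frac{8\varepsilon\,dv}{w^4}=\frac\lambda2+O(\lambda\sqrt\delta),\qquad\int_0^{v_*}\frac{\varepsilon(v+w+\zeta)}{w^4}\,dv=O(\lambda\sqrt\delta).$$
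The leading term generates the kick, and Gronwall's inequality bounds the remainder and its derivatives. ∎

### 3.2. Orbital Dynamics in Open Wells

Define
$$\boxed{\ F_*=m\int_{\sin\theta\ge\ell/K}\min\Big\{\kappa|\sin2\theta|,\ 2\sqrt{K^2-\ell^2/\sin^2\theta}\Big\}\,d\theta\ } \tag{11}$$
For small $\kappa$ this is asymptotic to $2m\kappa(1-\ell^2/K^2)$. For large $\kappa$ it saturates at $2\pi m(K-\ell)$. The two limits resemble the empty and full loss cones of stellar dynamics [15].

**Theorem 1.** *Let $c>0$, and let $\mathcal P$ be a compact set of triples $(\alpha,E,L)$ with $\alpha\ge0$, $E_I<E\le1$ and $0<\ell<K$. Consider the points of $\mathcal P$ with $1-E^2\ge c|\beta|^{4/7}$. For all sufficiently small $\beta\neq0$, the curves $\Gamma^u$ and $\Gamma^s$ have a transverse intersection for each such point. Moreover, $F/F_*\to1$ uniformly as $\beta\to0$.*

By the Smale–Birkhoff theorem [16], each of these energy levels contains a horseshoe.

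*Proof.* By dominated convergence, $F_*/(m\kappa)$ extends to a continuous positive function on $\kappa\ge0$, $0<\ell<K$. We treat two ranges of $\delta$.

**(a) $\delta\ge\delta_0>0$.** Let $h(r,\psi)=\frac12(r^2-a)^2\sin^2\theta$. At $J=K$, its $\psi$-dependent part is $\frac14(r^2-a)^2(1-\ell^2/K^2)\cos2\psi$. The equations of motion give
$$dJ/d\psi=-(\varepsilon/J)\,\partial_\psi h+O(\varepsilon^2).$$
In particular, $J+\varepsilon h(r_0,\psi)/K$ is constant on $\gamma$ to first order.

The curves $\Gamma^{u,s}$ are graphs $J^{u,s}(\psi)$, smooth in $b$, $\varepsilon$ and the other parameters. They coincide for $\varepsilon=0$. Integrating the first-order equation from $\gamma$ along both manifolds gives Melnikov's formula
$$\begin{aligned}J^u-J^s&=-\frac\varepsilon K\,\partial_\psi\!\int_{-\infty}^\infty\big[h(r(\phi),\psi+\phi)-h(r_0,\psi+\phi)\big]d\phi+O(|b|^3)\\&=\kappa\,(1-\ell^2/K^2)\sin2\psi+O(|b|^3).\end{aligned}$$
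The four zeros are simple, so the intersections are transverse. Since $F=\frac m2\int_0^{2\pi}|J^u-J^s|\,d\psi$, we obtain
$$F=2m\kappa\,(1-\ell^2/K^2)+O(|\beta|^3). \tag{12}$$
Simplicity of the zeros also makes $F/\beta^2$ smooth in $(\alpha,\beta,E,L)$.

**(b) $\delta\le\delta_0$.** The hypothesis on $E$ keeps $\lambda$ bounded. Between $\gamma$ and the section $p_r=v_*$, the radius is bounded. This part of the unstable manifold therefore depends smoothly on the parameters, including at $E=1$. It arrives within $O(\varepsilon)=O(\lambda\delta^{7/2})$ of a circle $J=K_b$, where $K_b=K+O(b)$. The Lemma and time reversal give
$$\Gamma^u=Z_{\lambda/2}\{J=K_b\}+O(\lambda\sqrt\delta),\qquad\Gamma^s=Z_{-\lambda/2}\{J=K_b\}+O(\lambda\sqrt\delta)$$
in the $C^1$ norm.

A line $\theta=\text{const}$ cuts the two kicked discs in intervals of length $2\sqrt{K_b^2-\ell^2/\sin^2\theta}$. The intervals are displaced from each other by $\lambda|\sin2\theta|$. Hence $F$ equals (11), with $(\lambda,K_b)$ in place of $(\kappa,K)$, up to $O(\lambda\sqrt\delta)$. It follows that $F/F_*\to1$ uniformly as $\delta\to0$.

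Time reversal combined with equatorial reflection shows that $\Gamma^s$ is the mirror image of $\Gamma^u$ in the line $\theta=\pi/2$. The curves meet on this line with slopes $\pm\lambda(1+O(\sqrt\delta))$, so they cross transversally.

To finish, choose $\delta_0$ so that the relative error in (b) is as small as required. Then let $\beta\to0$ in (a). ∎

### 3.3. Dependence on the Four Parameters

**Theorem 2.** *On the whole domain $\alpha\ge0$, $\beta\ne0$, $E_I<E<1$, $0<L<mK$, the function $F_*$ increases strictly with $\alpha$, $|\beta|$ and $E$, and decreases strictly with $L$. On every compact set of such $(\alpha,E,L)$, the partial derivatives of the exact flux $F$ have these signs for all sufficiently small $\beta\ne0$.*

*Proof.* The first entry in (11) is the smaller one near $\theta=\pi/2$, and the second is the smaller one near the endpoints. So $F_*$ increases strictly with $m\kappa$ and $mK$, and decreases strictly with $L$. Neither $m\kappa$ nor $mK$ involves $L$, and $\kappa\propto\beta^2$.

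It therefore suffices to show that $m\kappa$ and $mK$ have positive derivatives in $E$ and $a$. The statement about $F$ then follows from (12). We take $a>0$; the estimates extend to $a=0$ by continuity.

**The roots.** By (4), $r_0$ decreases with $E$ and with $a$. Put $g_i=1+K^2/r_i^2$, so that $f(r_i)g_i=E^2$ for $i=0,1,2$. Differentiating $P(r_i)=0$ and using (4) gives
$$-\frac{P'(r_i)}{r_i^4}\,dr_i=\frac{r_i^2-r_0^2}{r_i^2+K^2}\,dE^2+\frac{g_0^2-g_i^2}{r_i^2g_i}\,da,\qquad i=1,2.$$
All three coefficients have the sign of $r_i-r_0$. Thus $r_1$ and $r_2$ increase with both parameters. Consequently $x_1$ increases, $x_2$ decreases and $\chi$ increases.

We also note that $C$ and $S$ are increasing functions of $\chi$ and of $k$. For $k$, this follows from $t\coth t>s\coth s>s\tanh s$.

**The energy.** As $E$ grows, $u_0$ and $K$ grow by (4), and hence $k$ grows by (3). So $C$ and $S$ increase. Their coefficients in (8) have positive derivatives as well, because $K$ grows and $\delta$ falls. This proves the claim for $E$.

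**The modified gravity parameter.** Write $\partial$ for $\partial/\partial a$ at fixed $E$, and write $u$ for $u_0$. We have $\partial\ln m=1/(1-a)\ge1$, while (4) and (5) give $-\frac13<\partial\ln K<0$. Hence $mK$ increases. Using also $\delta<4/15$ and $K^2\ge8$, we find
$$\partial\ln A_1>-\tfrac16,\qquad\partial\ln A_2>-\tfrac34 .$$
We claim that
$$\partial\ln S\ge0,\qquad\partial\ln C>-\tfrac12 . \tag{13}$$
Granting this, each term in the bracket of (8) has logarithmic derivative above $-1$. Since $mb^2\propto m^3$, we get $\partial\ln(m\kappa)>2$, as required.

If $\partial k\ge0$, then (13) is immediate. Suppose that $\partial k<0$, so that $\partial t>0$. An elementary integration gives
$$\frac{t-s}2=\frac K{\sqrt\delta}\int_0^\infty\frac{dz}{(z+x_1)\sqrt{z(z+x_1+x_2)}} .$$
Because $\partial x_1>0$, the logarithmic derivative of the integrand is at most
$$-\frac{\partial(3x_1+x_2)}{2(z+x_1+x_2)}.$$
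This is negative, since $3x_1+x_2=4r_1-2/\delta$. As $K$ also decreases, we obtain $\partial s>\partial t>0$. Therefore
$$\partial\ln S>0,\qquad\partial\ln C>-(\coth t-\tanh s)\,\partial t>-\frac{2\,\partial t}{\sinh2s}. \tag{14}$$

It remains to bound $\partial t$ from above and $s$ from below. Equations (3)–(5) give
$$\partial k^2=\frac{12u^3(1-2au)}{k^2}-6u^2-\frac1{K^2(1-au)}\ge\frac{12u^3(1-2u)}{k^2}-u(1+5u).$$
On $[1/6,2/5]$ we have $12u^2(1-2u)\ge(1+5u)/9$, because the left side is concave there and the inequality holds at both ends. So $\partial k<0$ forces $k^2>1/9$. It follows that
$$\partial t\le\frac{\pi u(1+5u)}{k^3}<102 .$$

Next, $\chi\ge2\sqrt{x_1/(x_1+x_2)}$. By (5) and (6),
$$\frac{16}{s^2}\le\frac{\delta\,x_2(x_1+x_2)}{K^2}\le\frac{2r_0}{K^2}\le\frac43 .$$
Thus $s\ge2\sqrt3$ and $\sinh2s>500$. Inserting both bounds in (14) proves (13). ∎

**Remark.** The trends cannot hold at every field strength. At any radial turning point, (1) gives
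$$\ddot r\le\frac{E^2N-\mu f^2}{rf}.$$
Also $f^2\ge E_I^2N$ outside the horizon. If $E^2<(1-\beta L)E_I^2$, the radius therefore has no local minimum, and there is no compact invariant set outside the horizon. For $\beta L<0$, all horseshoes thus disappear once $|\beta|$ is large. The same inequality shows that the threshold $E_I$ in Theorem 1 cannot be lowered.

### 3.4. Orbital Dynamics in Closed Wells

Let $K_1$ be the value of $K$ at $E=1$. For $J>K_1$, let $\Phi(J)$ be the total angle swept by a geodesic with $E=1$ that arrives from infinity and returns there. This function is analytic. It diverges as $J\downarrow K_1$ and tends to $2\pi$ as $J\to\infty$. The zeros of $\sin\Phi$ and of $\Phi'$ are therefore isolated.

We now fix $\lambda$ and let $\beta\to0$, with $E$ determined by (9). If $\ell>K_1$, the well is compact. By (1), the values of $J$ in it range from $\ell$ to $(1+o(1))\delta^{-1/2}$.

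**Theorem 3.** *Let $\alpha\ge0$, $\ell>K_1$ and $\sin\Phi(\ell)\ne0$. There are constants $0<\lambda_1<\lambda_2$ and $c>0$ such that the following holds for each fixed $\lambda>0$ and all sufficiently small $\beta\ne0$.*

1. *If $\lambda\le\lambda_1$, an invariant torus surrounds the equatorial periodic orbit. All orbits inside it have $J<\ell+1$ at every apoapsis.*
2. *If $\lambda\ge\lambda_2$, the equatorial orbit is hyperbolic. Its stable and unstable manifolds cross along an orbit that reaches $J\ge c\,\delta^{-1/2}$. The flow in the well has positive topological entropy.*

Large-scale chaos therefore sets in when $1-E^2$ is of order $|\beta|^{4/7}$.

*Proof.* Let $\Omega$ be the twist map $(\psi,J)\mapsto(\psi+\Phi(J),J)$. For bounded $J$, the passage through periapsis between $p_r=-v_*$ and $p_r=v_*$ depends smoothly on the parameters. By the Lemma and time reversal, the apoapsis return map converges on compact sets, with its derivatives, to
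$$T=Z_{\lambda/2}\circ\Omega\circ Z_{\lambda/2}.$$

For part 1, choose an annulus in $\ell<J<\ell+1$ on which $\Phi'\ne0$. For small $\lambda$ and $\delta$, the return map is a small exact symplectic perturbation of $\Omega$ there. Moser's twist theorem [16] gives an invariant circle, and hence the torus.

We prove part 2 in four steps. Put $\xi=\theta-\pi/2$, so that $Z_\lambda$ adds $\lambda\sin2\xi$ to $p$.

**Step 1: an arc of the unstable manifold.** The map $T$ is conjugate to $G=Z_\lambda\circ\Omega$. At the origin, $D\Omega$ sends $(0,1)$ to $(\sin\Phi(\ell)/\ell,\ \cos\Phi(\ell))$, and
$$\operatorname{tr}DG=2\cos\Phi(\ell)+\frac{2\lambda}{\ell}\sin\Phi(\ell).$$
So the origin is hyperbolic for large $\lambda$.

Fix a small $\rho>0$. Consider graphs $\xi(p)$ through the origin with $|p|\le\rho$ and $|d\xi/dp|\le\rho$. Along each of them, the $\xi$-component of $\Omega$ has modulus below $1/10$, and its derivative is bounded away from zero. Thus $G$ stretches the graph by a factor of order $\lambda$ onto a curve with $d\xi/dp=O(1/\lambda)$.

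Iterating the local unstable manifold produces a graph of slope $O(1/\lambda)$ over all of $|p|\le\rho$. Its image under $Z_{\lambda/2}\circ\Omega$ lies in the unstable manifold of $T$ and contains an arc
$$\Lambda:\quad \xi=\xi_0,\qquad p=\tfrac\lambda2\sin2\xi_0+O(1),\qquad\xi_0\in[\xi_A,\xi_B]. \tag{15}$$
Here $0<\xi_A<\xi_B<1/10$ are independent of $\lambda$. For small $\delta$, the unstable manifold of the true equatorial orbit contains an arc of the same form, which we also call $\Lambda$.

**Step 2: one revolution at large $J$.** Restore the azimuth conjugate to the $\ell$ in $J^2$, treating $\ell b$ in (1) as a constant. This gives a motion $\mathbf r(\tau)$ in $\mathbb R^3$ with angular momentum $\mathbf J=\mathbf r\times\dot{\mathbf r}$. While $J$ is large, (1) gives $J^2/3\le r\le3/\delta$, and
$$\ddot{\mathbf r}=-\mu\,\mathbf r/r^3+\mathbf F_c+\mathbf F_m,\qquad|\dot{\mathbf r}|^2=2\mu/r-(\mu-E^2)+O(r^{-2}+\varepsilon r^2).$$
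Here $\mathbf F_c=O(r^{-3})$ is radial, and $\mathbf F_m=-\varepsilon\mathbf r_\perp+O(\varepsilon)$, where $\mathbf r_\perp$ is the projection on the equatorial plane.

Put
$$\mathbf j=\sqrt\delta\,\mathbf J,\qquad \mathbf e=\frac{\dot{\mathbf r}\times\mathbf J}{\mu}-\frac{\mathbf r}{r},\qquad \eta=\frac{\varepsilon}{\delta^3}=\frac{2\lambda\sqrt\delta}{5\pi}.$$
These vectors obey
$$\dot{\mathbf J}=\mathbf r\times\mathbf F_m,\qquad\mu\dot{\mathbf e}=(\mathbf F_c+\mathbf F_m)\times\mathbf J+\dot{\mathbf r}\times(\mathbf r\times\mathbf F_m).$$
Hence $\mathbf F_c$ changes only $\mathbf e$, at a rate $O(r^{-5/2})$. The force $\mathbf F_m$ changes $(\mathbf j,\mathbf e)$ at a rate $O(\varepsilon r^{3/2})$.

Assume $|\mathbf e|\ge1/2$, so that apoapses are nondegenerate, and fix a small $x_0>0$. In the region $\delta r\le x_0$, the equations above give $d(r\dot r)/d\tau\ge1/(2r)$. A passage through this region therefore has a single periapsis $r_p$, and $(r\dot r)^2\ge r-r_p$. If $J_p$ is the value of $J$ at that periapsis, then over the passage
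$$\int r^{-5/2}d\tau\le\frac4{r_p}\le\frac{12}{J_p^2},\qquad\int\varepsilon r^{3/2}d\tau\le4\eta x_0^3 .$$

In the region $\delta r\ge x_0$, both perturbing forces are $o(1)$ relative to the Kepler force. The scaled orbit $\delta\mathbf r$ follows its osculating ellipse, whose semimajor axis is $1+o(1)$. There $\mathbf F_c$ contributes only $O(\delta)=o(\eta)$.

Letting $\delta\to0$ and then $x_0\to0$, we obtain the changes between consecutive apoapses:
$$\Delta\mathbf j=\eta\,[\mathbf V_1+o(1)+O(J_p^{-2})],\qquad\Delta\mathbf e=\eta\,[\mathbf V_2+o(1)]+O(J_p^{-2}). \tag{16}$$
Here $(\mathbf V_1,\mathbf V_2)$ is the polynomial vector field generated by the integral of $r_\perp^2/2$ over one period of the scaled ellipse. This averaged Hamiltonian is $\frac\pi2(1+4e^2-5e_z^2+j_z^2)$ [13].

**Step 3: many revolutions.** As $\delta\to0$, the initial data (15) tend to radial ellipses. For these, the averaged motion stays in a meridian plane. Let $\xi$ give the direction of the apoapsis, and let $j$ be the signed angular momentum. With slow time $\sigma=\pi\eta n$ after $n$ revolutions, the averaged equations are
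$$\frac{dj}{d\sigma}=\frac52(1-j^2)\sin2\xi,\qquad\frac{d\xi}{d\sigma}=-j(4-5\sin^2\xi),\qquad(\xi,j)(0)=(\xi_0,0). \tag{17}$$

They conserve $(1-j^2)(4-5\sin^2\xi)$, so the eccentricity stays close to $1$. The solution first reaches $\xi=0$ with $j=\frac{\sqrt5}2\sin\xi_0$, at the time
$$\mathcal T(\xi_0)=\int_0^{\pi/2}\frac{d\phi}{\sqrt{5(1-\sin^2\xi_0\sin^2\phi)(4-5\sin^2\xi_0\sin^2\phi)}} .$$
The integrand shows that $\mathcal T'>0$. Fix $\xi_*\in(\xi_A,\xi_B)$ and put $\sigma_*=\mathcal T(\xi_*)$. For all $\xi_0$ in (15) we have $\sigma_*<2\mathcal T(\xi_0)$. Thus $j(\sigma)/\sigma$ has a positive lower bound on $(0,\sigma_*]$.

We claim that $J\ge c_1\lambda(n+1)$ throughout the $n$th revolution of the true orbit, as long as $\pi\eta n\le\sigma_*$. Here $c_1>0$ is independent of $\lambda$ and $\delta$. Suppose the bound holds up to some moment with $c_1/2$ in place of $c_1$. Then $\sum J_p^{-2}=O(\lambda^{-2})$, and Gronwall's inequality applied to (16) gives
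$$|(\mathbf j_n,\mathbf e_n)-(\mathbf j,\mathbf e)(\pi\eta n)|\le\omega,\qquad\omega=O(\lambda^{-2})+o(1). \tag{18}$$

Every error in the first equation of (16) carries a factor $\eta$. So, more precisely,
$$\mathbf j_n=\mathbf j_0+\mathbf j(\pi\eta n)+O(\omega\eta n).$$
Along the normal to the meridian plane, the first two terms are at least positive constants times $\eta$ and $\eta n$, respectively. For large $\lambda$ and small $\delta$, this recovers the bound at the apoapses with room to spare, if $c_1$ was chosen small.

The bound also holds between apoapses. While $j$ is small, the ellipse is thin, and the accumulated torque is nonnegative up to a small multiple of $\eta$. Afterwards, the change $O(\eta)$ per revolution is negligible compared with $j$. By continuity, the claim and (18) hold up to $\sigma_*$.

**Step 4: the crossing.** Consider the curve $\xi_0\mapsto(\xi,j)(\sigma_*)$ defined by (17). It meets $\xi=0$ at $\xi_0=\xi_*$, with tangent
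$$\Big(4j\,\mathcal T'(\xi_*),\ \tfrac{\sqrt5}2\cos\xi_*\Big).$$
Both components are nonzero, so the curve crosses its mirror image under $\xi\to-\xi$ transversally. Shrink $[\xi_A,\xi_B]$ around $\xi_*$ so that this is their only intersection.

Take $n=\lfloor\sigma_*/(\pi\eta)\rfloor$. At an apoapsis, $\mathbf r$ points along $-\mathbf e$. By (18), the $n$th image of $\Lambda$ is therefore $O(\omega)$-close to the above curve in the coordinates $(\xi,\sqrt\delta\,p)$. By reversibility, its mirror image lies in the stable manifold.

For large $\lambda$ and small $\delta$, the two arcs have odd intersection number, and each stays away from the endpoints of the other. Both are analytic, so an overlap would extend to an endpoint. They therefore meet in finitely many points, and at least one of these is a topological crossing. At that point $J\ge c\,\delta^{-1/2}$.

Burns and Weiss [17] proved that a topological crossing of the stable and unstable manifolds of a hyperbolic periodic point implies positive topological entropy. Their construction takes place near the periodic point and the crossing orbit, where our return map is an analytic local diffeomorphism with bounded return time. This completes the proof. ∎

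## 4. Conclusions

For open wells, Equations (8) and (11) give the chaotic flux explicitly in terms of $\alpha$, $\beta$, $E$ and $L$. The law is asymptotically exact in weak fields and covers the passage from infinitesimal splitting to splitting of order one. It has all four monotonicity properties reported numerically in [5].

For closed wells, the parameter $\lambda$ of Equation (9) controls a transition. At small $\lambda$, an invariant torus confines the nearly equatorial orbits. At large $\lambda$, a homoclinic tangle carries some of them across a fixed fraction of the range of total angular momentum. The reference values of [5], namely $\alpha=0.12$, $\beta=5.8\times10^{-4}$ and $E=0.995$, give $\lambda\approx8$. This is why a treatment beyond first order in the kick is needed.

The results have definite limits. The flux measures chaotic transport, and we do not estimate the volume of the chaotic sea. Monotonicity is proved for open wells only. The constants $\lambda_1$, $\lambda_2$ and the required smallness of $\beta$ are not computed, so the theorems do not certify any individual orbit of [5]. Some restriction on the field is necessary, as the Remark in Section 3.3 shows.
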